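# The inverse Satake theorem for all parahoric subgroups and all coefficient rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Herzig and Vignéras computed the image and the inverse of the mod $p$ Satake transform for two irreducible representations of a special parahoric subgroup. We compute both for arbitrary parahoric subgroups, which may differ for source and target. More generally, the source may be any representation generated by its pro-$p$ Iwahori invariants, and there is a version over every commutative ring. The image is cut out by the Levi subgroups of semisimple rank one. In characteristic $p$ we obtain explicit equations for the image, an explicit basis, and a subtraction-free formula for the inverse.

## 1. Introduction

Let $G$ be the group of points of a connected reductive group over a nonarchimedean local field $F$ of residue characteristic $p$. Let $B=ZU$ be a minimal parabolic subgroup. For smooth representations $X,Y$ of $G$ over a commutative ring $R$, taking coinvariants gives
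$$\mathcal S:\operatorname{Hom}_G(X,Y)\longrightarrow \operatorname{Hom}_Z(X_U,Y_U).$$
For compact inductions from a special parahoric subgroup, this is the usual Satake transform (compare [Hey]). If $Y=\operatorname{ind}_K^GV$ with $K$ not special, then $Y_U$ has one summand for each double coset $BgK$, so $\mathcal S$ is matrix valued.

### Previous results

Let $C$ be an algebraically closed field of characteristic $p$. For $K$ special, $V$ irreducible over $C$ and $X=Y$, the image of $\mathcal S$ is due to Herzig [He1] and Henniart–Vignéras [HV]. Inverse formulas for split groups are due to Herzig [He2] and Ollivier [Ol].

Abe, Herzig and Vignéras [AHV, Theorem 1.1] treat $X=\operatorname{ind}_K^GV_1$ and $Y=\operatorname{ind}_K^GV$, with $K$ special and $V_1,V$ irreducible over $C$. In their notation (see §9), for $z\in Z_G^+(V_1,V)$,
$$\mathcal S\Big(\sum_{x\in Z^+\cap z\prod_{\alpha\in\Delta'(V_1)\cap\Delta'(V)}a_\alpha^{\mathbb N}}T_x^{V,V_1}\Big)=\tau_z\prod_{\alpha\in\Delta'(V)\setminus\Delta'(V_1)}(1-\tau_{a_\alpha}),\tag{1.1}$$
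and these elements give a basis of the image.

Cass and Xu [CX] allow any parahoric subgroup and any Levi subgroup, for the trivial weight mod $p$. They compute one diagonal block of the matrix-valued transform. They obtain the image and inverse when $K$ is special.

Over $\mathbb C$, the related results are the matrix Paley–Wiener theorems of Bernstein and Heiermann [Hei] and the inversion formulas of Opdam [Op] and Sakellaridis [Sa]. Higher Satake transforms [Hey, BJPS] are a different generalization and are not treated here.

### What is new

- **Theorem A** gives the image and the inverse for every parahoric subgroup, every coefficient ring, and every source generated by pro-$p$ Iwahori invariants. The target weight must be *balanced* (§2.3). This covers all irreducible mod $p$ weights, and all parahoric and pro-$p$ Iwahori Hecke algebras over $\mathbb Z$ or $\mathbb Z/p^n$.
- **Theorem B** puts both answers in closed form in characteristic $p$.
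- **Theorem C** gives a basis for any two parahoric subgroups and any two irreducible weights, and computes its full transform to every Levi subgroup.

I know of no earlier description of the image or inverse for a general non-special parahoric subgroup when $p$ is not invertible. The proofs do not use (1.1), which we recover in §9. Section 10 shows that the hypothesis on the source cannot be dropped.

## 2. Notation and standard facts

### 2.1 The apartment

Let $\mathcal N$ be the normalizer of the maximal split torus of $Z$. Let $\Phi$ be the set of non-divisible roots, $U_\alpha$ the root groups, and $\Delta$ the simple roots for $B$. All parabolic subgroups $P=MN$ below have $M\supset Z$, and $N^-$ is the opposite of $N$.

Let $Z^0$ be the parahoric subgroup of $Z$ and $Z^1$ its pro-$p$ radical. Put
$$Z_k=Z^0/Z^1,\qquad W=\mathcal N/Z^0,\qquad \widetilde W=\mathcal N/Z^1.$$
We use the same letter for an element of $\mathcal N$ and its images. A sum over a subset of $W$ uses one lift of each element.

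Fix an alcove $\mathfrak C$ with pro-$p$ Iwahori subgroup $I$. It determines the simple affine reflections $\Sigma$, the length $\ell$ and the Bruhat order $\le$. The reflection in a wall $H$ is $r_H\in W$, and the wall of $s\in\Sigma$ is $H_s$. An *$\alpha$-wall* is a wall on which $\alpha$ is constant. "Above" and "below" such a wall refer to the values of $\alpha$.

Let $K\supset I$ be the parahoric subgroup of a facet $\mathfrak F$ of $\mathfrak C$, with finite reductive quotient $\overline K$. Every parahoric subgroup is conjugate to such a $K$. Write $\Sigma_K$, $W_K$, $\widetilde W_K$ for its simple reflections and Weyl groups. Write $W^K$ for the minimal representatives of $W/W_K$.

We use the following facts [BT; Vi, §§3–4; AHV, §4.2].

**(F1)** For an $\alpha$-wall $H$, let $U_{\alpha,H}\subset U_\alpha$ be the fixer of the half-apartment above $H$. If $H'$ is the next $\alpha$-wall below $H$, then $q_H=[U_{\alpha,H}:U_{\alpha,H'}]$ is a positive power of $p$. Each $u\in U_{\alpha,H}\setminus U_{\alpha,H'}$ can be written
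$$u=u'\,m(u)\,u'',\qquad u',u''\in U_{-\alpha,H},$$
where $m(u)\in\mathcal N$ lifts $r_H$. The class of $m(u)$ in $\widetilde W$ depends only on $uU_{\alpha,H'}$. Let $\sigma_H\in\mathbb Z[\widetilde W]$ be the sum of these classes over the nontrivial cosets. Both $q_H$ and $\sigma_H$ are independent of the sign of $\alpha$, and $w\sigma_Hw^{-1}=\sigma_{wH}$.

**(F2)** The classes $m(u)$ are the *admissible lifts* of $r_H$. They form a coset of a subgroup $Z_H\subset Z_k$, which contains their squares and their commutators with $Z_k$. Let $e_H,\epsilon_H\in\mathbb F_p[\widetilde W]$ be the averages of $Z_H$ and of this coset. Then $\sigma_H\equiv-\epsilon_H \pmod p$.

**(F3)** Let $K'$ be the parahoric subgroup of a facet $\mathfrak F'$ of the apartment. Then $U_\alpha\cap K'=U_{\alpha,H}$, where $H$ is the highest $\alpha$-wall containing or below $\mathfrak F'$. Its image in $\overline{K'}$ is a root group if $\mathfrak F'\subset H$, and is trivial otherwise. The group $P\cap K'=(M\cap K')(N\cap K')$ maps onto a parabolic subgroup of $\overline{K'}$, with this Levi decomposition.

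**(F4)** The sets $I\backslash G/I$ and $U\backslash G/I$ are indexed by $\widetilde W$. The sets $I\backslash G/K$ and $U\backslash G/K$ are indexed by $W/W_K$. The same holds for the $\mathcal N$-conjugates of $U$.

### 2.2 The Hecke algebra

The algebra $\mathcal H=R[I\backslash G/I]$ has the basis $T_w$, $w\in\widetilde W$. It acts on the right on $R[G/I]$ and on the left on $I$-invariants. Let $\mathcal H_K$ be the subalgebra supported in $K$.

For a lift $s$ of a simple reflection, put $q_s=q_{H_s}$, $c_s=\sigma_{H_s}s\in\mathbb Z[Z_k]$ and $T_s^*=T_s-c_s$. Then $T_sT_s^*=T_s^*T_s=q_ss^2$.

These elements extend to a basis $T_w^*\in T_w+\sum_{x<w}\mathbb Z T_x$. Both bases are multiplicative when lengths add, and $T_{w^{-1}}T_w^*=q_w:=|IwI/I|$ [Vi, §4].

### 2.3 Weights

An $R[\overline K]$-module $V$ is **balanced** if:

- **(B1)** $V^{N^-\cap K}\to V_{N\cap K}$ is bijective for every $P=MN$;
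- **(B2)** $V$ embeds in $\operatorname{Ind}_{IZ^0}^KE$ for some $R[Z_k]$-module $E$.

Any $V$ on which $I$ acts trivially is balanced. Thus both $R[G/K]$ and $R[G/I]$ are compactly induced from balanced modules.

Every irreducible $V$ over $C$ is balanced. Here (B1) is [CE, Theorem 6.12], and (B2) holds because $V_I\ne0$. Moreover $V^I=Cv$ is a line. Let $J\subset\Sigma_K$ be the type of the parabolic subgroup stabilizing it. For admissible lifts $s$ one has [CE, Chapter 6; AHV, §4.3]
$$sv=v,\quad T_sv=0,\quad T_s^*v=v\quad(s\in J),\qquad T_s^*v=0\quad(s\in\Sigma_K\setminus J).\tag{2.1}$$

From now on $V$ is balanced and $Y=R[G]\otimes_{R[K]}V$. Write $f\in Y$ as $\sum_{g\in G/K}g\otimes f(g)$, and let $f\langle g\rangle=g\otimes f(g)$ be its component at $gK$.

### 2.4 Weyl chambers

A Weyl chamber $\xi$ has positive roots $\Phi_\xi$ and unipotent group $U_\xi$. Let $d_\alpha(y)$ be the number of $\alpha$-walls between $\mathfrak C$ and $y\mathfrak C$, counted positively if $y\mathfrak C$ is higher and negatively otherwise. Put
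$$\ell_\xi(y)=\sum_{\alpha\in\Phi_\xi}d_\alpha(y)\ \le\ \ell(y).$$
Call $y\in W$:

- *$\xi$-straight* if $\ell_\xi(y)=\ell(y)$;
- *$\xi$-low* if $y\mathfrak C$ is below every $\alpha$-wall through $y\mathfrak F$, for all $\alpha\in\Phi_\xi$;
- *$\xi$-dominant* if it is both.

Each coset $yW_K$ has exactly one low element $y$, and for it $\ell_\xi(yu)=\ell_\xi(y)+\ell(u)$ for $u\in W_K$. Hence if $y$ is dominant, then $y\in W^K$ and all $yu$ are straight.

Every $w\in W^K$ is dominant for some $\xi$. To see this, let $w_K$ be the longest element of $W_K$, and choose $\xi$ containing a vector from $\mathfrak C$ to $ww_K\mathfrak C$. Some minimal gallery between these alcoves passes through $w\mathfrak C$, and it crosses all its walls upward.

Any finite subset of $W$ becomes straight after left multiplication by a suitable $z\in Z$.

By Lemma 4.1 below, the submodule
$$Y_\xi=\bigoplus_{y\ \xi\text{-low}}y\otimes V^I\subset Y$$
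maps isomorphically onto $Y_{U_\xi}$. We identify the two, and write $f_\xi\in Y_\xi$ for the class of $f\in Y$.

A map $A\in\operatorname{Hom}_Z(X_U,Y_U)$ gives maps $A_\xi=nAn^{-1}:X\to Y_\xi$, where $n\in\mathcal N$ satisfies $nUn^{-1}=U_\xi$. If $A=\mathcal S(\varphi)$, then $A_\xi\phi=\varphi(\phi)_\xi$.

## 3. The results

### Arbitrary coefficients

Let $\xi,\xi'$ be adjacent chambers, with $\Phi_\xi\setminus\Phi_{\xi'}=\{\alpha\}$. Number the $\alpha$-walls $H_j$ increasingly, with $\mathfrak C$ between $H_0$ and $H_1$, and put $q_j=q_{H_j}$. For $v\in V^I$ and $\xi$-low $y$ with $n=d_\alpha(y)\ge0$, define
$$\Pi(y,v)=\Big(\Big(\big(1+\sum_{j=1}^n q_{j+1}\cdots q_n\,\sigma_{H_j}\big)y\otimes v\Big)_\xi,\ \ q_1\cdots q_n\,(y\otimes v)_{\xi'}\Big).\tag{3.1}$$
Define $\Pi'(y,v)$ by exchanging $(\xi,\alpha)$ with $(\xi',-\alpha)$. A pair in $Y_\xi\times Y_{\xi'}$ is **matching** if it is a sum of pairs $\Pi$ and $\Pi'$.

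For $x,y\in\widetilde W$, let $\rho_\xi(x,y)\in\mathbb Z$ be the coefficient of $T_{zx}$ in $T^*_{zy}$, where $z\in Z$ makes $zx$ and $zy$ straight. It is independent of $z$ (§6). These integers are pro-$p$ versions of Lusztig's periodic $R$-polynomials [Lu].

**Theorem A.** *Let $R$ be any commutative ring, $K$ any parahoric subgroup, $V$ balanced, and $Y=\operatorname{ind}_K^GV$. Let $X$ be generated by a subset $\mathcal G\subset X^I$.*

*(1) The map $\mathcal S$ is injective. For $A\in\operatorname{Hom}_Z(X_U,Y_U)$ the following are equivalent.*

- *(a) $A$ lies in the image of $\mathcal S$.*
- *(b) For every $P=MN\supset B$ with $M$ of semisimple rank one, $A$ is induced by an element of $\operatorname{Hom}_M(X_N,Y_N)$.*
- *(c) The pair $(A_\xi\phi,A_{\xi'}\phi)$ is matching for all $\phi\in\mathcal G$ and all adjacent $\xi,\xi'$.*

*(2) In that case $\varphi=\mathcal S^{-1}(A)$ is given, for $\phi\in X^I$ and $\xi$-dominant $w$, by*
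$$\varphi(\phi)(w)=\sum_{y\ \xi\text{-low}}\ \sum_{u\in\widetilde W_K}\rho_\xi(wu,y)\,T_u\,(A_\xi\phi)(y).\tag{3.2}$$

Every double coset $IwK$ contains an element that is dominant for some $\xi$, so (3.2) determines $\varphi$.

### Characteristic $p$

Now let $R=C$ and let $V$ be irreducible, with $v$ and $J$ as in (2.1).

Fix $\xi,\xi',\alpha$ as above and let $y$ be $\xi$-low. If $y\mathfrak F$ lies on no $\alpha$-wall, say that $y$ has *type 0*. Otherwise the $\xi'$-low element of $yW_K$ is $ys$ for some $s\in\Sigma_K$, and that wall is $yH_s$. Say that $y$ has *type 1* if $s\in J$, and *type 2* if not. Define $\kappa:Y_\xi\to Y$ by
$$\kappa(y\otimes v)=\begin{cases}\epsilon_{H_1}\cdots\epsilon_{H_n}\,y\otimes v,\quad n=\max(0,d_\alpha(y)),&\text{in types 0 and 1},\\0&\text{in type 2}.\end{cases}$$
Define $\kappa':Y_{\xi'}\to Y$ symmetrically.

Write $x\preceq y$ if there is a chain
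$$x=x_0,\dots,x_n=y,\qquad x_{i-1}=r_{H^i}x_i,\qquad \ell_\xi(x_i)=\ell_\xi(x)+i,$$
for some walls $H^i$. This is the semi-infinite Bruhat order [Lu]. Put $\epsilon(x,y)=\epsilon_{H^1}\cdots\epsilon_{H^n}$, which is independent of the chain (Lemma 7.2).

**Theorem B.** *Let $R=C$, let $V$ be irreducible, and let $X$ be as in Theorem A.*

*(1) A pair $(a,a')$ is matching if and only if the following two conditions hold.*

- *(Support) If $a\langle y\rangle\ne0$ with $y$ $\xi$-low, then $d_\alpha(y)\ge0$, or $d_\alpha(y)=-1$ and $y$ has type 1. The same holds for $a'$ with $(\xi',-\alpha)$.*
- *(Folding) $\kappa(a)=\kappa'(a')$.*

*(2) If $A=\mathcal S(\varphi)$, $\phi\in X^I$ and $w$ is $\xi$-dominant, then*
$$\varphi(\phi)\langle w\rangle=\sum_y\epsilon(w,y)\,(A_\xi\phi)\langle y\rangle.\tag{3.3}$$
*The sum is over the $\xi$-low $y$ such that $w\preceq y$ and $ws\not\preceq y$ for all $s\in\Sigma_K\setminus J$.*

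On a $Z_k$-eigenvector, $\epsilon_H$ acts as an admissible lift of $r_H$ if the character is trivial on $Z_H$, and as zero otherwise. In this sense all coefficients in (3.3) are $0$ or $1$.

### Two weights

Let $V_1$ be an irreducible representation over $C$ of a second parahoric subgroup $K_1\supset I$, with $v_1,J_1$ as in (2.1). Let $\psi_1$ be the character of $Z_k$ on $v_1$, and put
$$L=\{s\in\Sigma_{K_1}\setminus J_1:\ \psi_1(Z_{H_s})=1\}.$$
For $x\in W$ put $\Sigma_x=\Sigma_{K_1}\cap x\Sigma_Kx^{-1}$. Call $x$ *relevant* if:

- $x$ is the longest element of $W^K\cap W_{K_1}xW_K$;
- $Z_k$ acts on $x\otimes v$ by $\psi_1$;
- for $s\in\Sigma_x$, we have $s\in J_1$ if and only if $x^{-1}sx\in J$.

For $P=MN$ put
$$\ell_P=\sum_{\alpha\in\Phi_M/\pm}|d_\alpha|+\sum_{\alpha\in\Phi_N}d_\alpha.$$
Write $y\in\widetilde W$ as $my'$, with $m\in\mathcal N\cap M$ and $d_\alpha(y')=0$ for all $\alpha\in\Phi_M$. Using the Hecke algebra of $(M,I\cap M)$, put $t_y=T_m^{M,*}(y'\otimes v)\in Y_N$. This is well defined, because $m$ is unique up to an element of length zero in $M$. For $M=Z$ it is just the class of $y\otimes v$.

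**Theorem C.** *(1) The space $\operatorname{Hom}_G(\operatorname{ind}_{K_1}^GV_1,\operatorname{ind}_K^GV)$ has a basis $\theta_x$, indexed by the relevant $x$, with*
$$\theta_x(1\otimes v_1)=\sum_u(-1)^{\ell(u)}\,T^*_{ux}\otimes v.$$
*Here $u$ runs over the minimal representatives of $W_L/W_{L\cap\Sigma_x}$, lifted as products of admissible lifts of elements of $L$.*

*(2) Let $w=\omega s_1\cdots s_n$ be reduced, with $\ell(\omega)=0$ and the $s_i$ admissible. Put $y_0=\omega$. Put $y_i=y_{i-1}s_i$ if this increases $\ell_P$; otherwise put $y_i=y_{i-1}$ and call $y_{i-1}H_{s_i}$ a fold wall. The image of $T_w^*\otimes v$ in $Y_N$ is*
$$\Big(\prod_{H\text{ a fold wall}}e_H\Big)t_{y_n},$$
*which equals $t_{y_n}$ or $0$.*

Letting $P$ run over its $\mathcal N$-conjugates gives the whole matrix of the transform of $\theta_x$. For $P=B$ this is an explicit basis of the image of $\mathcal S$. For trivial weights $L$ is empty, and (2) is a combinatorial form of the formula of [CX], now for all blocks of the matrix.

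## 4. Leading terms

We use the universal principal series $\mathbb M_\xi=R[G/I]_{U_\xi}$, as in [HKP]. It has a basis $[y]$, $y\in\widetilde W$, a left action of $Z$, and a commuting right action of $\mathcal H$. We have $[y]T_\omega=[y\omega]$ if $\ell(\omega)=0$, and
$$[y]T_s=q_s[ys]\ \text{ if }\ell_\xi(ys)<\ell_\xi(y),\qquad [y]T_s^*=[ys]\ \text{ if }\ell_\xi(ys)>\ell_\xi(y).\tag{4.1}$$

To check this, let $H_s$ be a $\beta$-wall with $\mathfrak C$ above it. Then $[y]T_s=\sum_u[yus]$, summed over the $q_s$ cosets in $U_{\beta,H_s}$ from (F1). In the first case $y\beta\in\Phi_\xi$, so every term is $[ys]$. In the second case write $u=u'm(u)u''$ for the nontrivial cosets. Then $yu'y^{-1}\in U_\xi$ and $s^{-1}u''s\in I$, so $[y]T_s=[ys]+[y]c_s$.

Induction on $\ell(w)$ gives
$$[x]T_w\in p^b[xw]+\sum_{\ell(w')<\ell(w)}\mathbb Z[xw']\tag{4.2}$$
for some $b\ge0$. If $\ell_\xi(xw)=\ell_\xi(x)+\ell(w)$, then $b=0$ and $[x]T_w^*=[xw]$.

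The *degree* of $a\in Y_\xi$ is the largest $\ell_\xi(y)$ with $y$ low and $a\langle y\rangle\ne0$.

**Lemma 4.1.**

1. *$Y^I=\bigoplus_{w\in W^K}T_w\otimes V^I$, and $f=\sum_wT_w\otimes f(w)$ for $f\in Y^I$.*
2. *The maps $Y_\xi\to Y_{U_\xi}$ and $\mathbb M_\xi\otimes_{\mathcal H_K}V^I\to Y_{U_\xi}$ are bijective.*
3. *Let $w\in W^K$ and $v\in V^I$. Modulo terms of degree less than $\ell(w)$, the element $(T_w\otimes v)_\xi$ is $w\otimes v$ if $w$ is $\xi$-dominant, and is $0$ otherwise.*

*Proof.* (1) For $w\in W^K$, no wall through $\mathfrak F$ separates $\mathfrak C$ from $w^{-1}\mathfrak C$. So the image of the pro-$p$ group $w^{-1}Iw\cap K$ in $\overline K$ contains the root groups of the Sylow subgroup $\overline I$, and therefore equals $\overline I$. Hence $IwI/I\to IwK/K$ is bijective, and the invariants supported on $IwK$ are $T_w\otimes V^I$.

(2) By (F4), $Y_{U_\xi}$ is the direct sum over low $y$ of $y\otimes V_{y^{-1}U_\xi y\cap K}$. For such $y$, the group $y^{-1}U_\xi^-y\cap K$ has image $\overline I$. So (B1) gives the first bijection. Since $[y]T_u^*=[yu]$ for $u\in\widetilde W_K$, the low $[y]$ form an $\mathcal H_K$-basis of $\mathbb M_\xi$. This gives the second bijection, and also
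$$(yu\otimes v)_\xi=y\otimes T_u^*v\qquad(y\text{ low},\ u\in\widetilde W_K).\tag{4.3}$$

(3) By (4.3), $(x\otimes v)_\xi$ has degree at most $\ell_\xi(x)$, and strictly less unless $x$ is low. Now apply (4.2) to $[1]T_w$. ∎

For $f\in Y$, let $\mathcal Rf:G\to Y_U$ send $g$ to the class of $gf$.

**Lemma 4.2.** *The map $\mathcal R$ is injective. Only (B2) is needed for this.*

*Proof.* By (B2) and naturality we may assume $K=IZ^0$. Let $f\ne0$, and choose $w$ of maximal length such that $IwK$ meets the support of $f$. After translating by $I$, we may assume $f(w)\ne0$.

Choose $\xi$ with $w$ straight. By (4.2) over $\mathbb Z$, the coset $wK$ is the only one in $U_\xi wK$ that lies in some $Iw'K$ with $\ell(w')\le\ell(w)$. Hence $f_\xi(w)=f(w)\ne0$, and so $\mathcal Rf\neq0$. ∎

## 5. The image: proof of Theorem A(1)

For adjacent $\xi,\xi'$ put $N=U_\xi\cap U_{\xi'}$, $M=\langle Z,U_{\pm\alpha}\rangle$ and $I_M=I\cap M$.

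Each coset in $W/W_K$ has a unique representative $y$ that is either $\xi$-low with $d_\alpha(y)\ge0$, or $\xi'$-low with $d_\alpha(y)\le0$. Both alternatives hold exactly when $d_\alpha$ vanishes on the whole coset. In that case
$$\Pi(y,v)=\Pi'(y,v)=(y\otimes v,\ y\otimes v).\tag{5.1}$$

**Lemma 5.1.** *The matching pairs are exactly the images of the elements of $(Y_N)^{I_M}$.*

*Proof.* The group $I_M$ permutes the summands of
$$Y_N=\bigoplus_{NgK}(g\otimes V)_{N\cap gKg^{-1}}.$$
By (F4) and the Bruhat decomposition of $M$, every orbit contains the summand of some $y\in\mathcal N$. By symmetry, assume that $y$ is $\xi$-low with $n=d_\alpha(y)\ge0$.

We have $I_M=U_{-\alpha,H_1}Z^1(I\cap U_\alpha)$. By (F3), the stabilizer of the summand is
$$I_M\cap yKy^{-1}=U_{-\alpha,H_{n+1}}Z^1(I\cap U_\alpha).$$
The last two factors act trivially on $y\otimes V$, and the first is $U_{-\alpha}\cap yKy^{-1}$. By (B1), the invariants of the stabilizer are the image of $(y\otimes V)^{U_\xi^-\cap yKy^{-1}}=y\otimes V^I$. So the $I_M$-invariants supported on this orbit are the classes of
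$$\sum_{u\in U_{-\alpha,H_1}/U_{-\alpha,H_{n+1}}}uy\otimes v,\qquad v\in V^I.$$

Modulo $U_{\xi'}$, this sum is $q_1\cdots q_n\,y\otimes v$. For $u\in U_{-\alpha,H_j}\setminus U_{-\alpha,H_{j+1}}$, write $u=u'm(u)u''$. Then $u'\in U_\xi$, and $u''$ fixes $y\otimes v$. Each coset of $U_{-\alpha,H_{j+1}}$ occurs $q_{j+1}\cdots q_n$ times in the sum. This gives (3.1). ∎

We need one invariance property. Put $\ell_N=\ell_\xi-d_\alpha=\ell_{\xi'}+d_\alpha$. For a reflection $r$ in an $\alpha$-wall,
$$\ell_N(ry)=\ell_N(y).\tag{5.2}$$
Indeed, $r$ permutes the roots of $N$, so $\ell_N(ry)-\ell_N(rx)=\ell_N(y)-\ell_N(x)$ for all $x,y$. Take $x=ry$.

**Lemma 5.2.** *Let $(a,a')$ be matching, with both degrees at most $\delta$. Let $y$ be $\xi$-low with $\ell_\xi(y)=\delta$ and $a\langle y\rangle\ne0$. Suppose that $d_\alpha\le0$ on $yW_K$. Then $y$ is $\xi'$-low, $\ell_{\xi'}(y)=\delta$, and $a'\langle y\rangle=a\langle y\rangle$.*

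*Proof.* Consider $\Pi(x,v)$, with $n=d_\alpha(x)$. By (5.2), $\ell_\xi(r_{H_j}x)<\ell_\xi(x)$ for $1\le j\le n$. The second entry has degree at most $\ell_{\xi'}(x)=\ell_\xi(x)-2n$, and strictly less unless $x$ is $\xi'$-low. So the top-degree part of $\Pi(x,v)$ is $(x\otimes v,0)$, except in case (5.1). The symmetric statement holds for $\Pi'$.

Write $(a,a')$ as a sum with at most one term for each coset. Top-degree parts belonging to different cosets cannot cancel. So every term has degree at most $\delta$, and $a\langle y\rangle$ comes from the top-degree part of a term $\Pi(y,v)$. In particular $d_\alpha(y)\ge0$.

Since $y$ is $\xi$-low, it minimizes $d_\alpha$ on its coset. The hypothesis then forces $d_\alpha=0$ on the coset, and (5.1) applies. ∎

**Proposition 5.3.** *Let $a_\xi\in Y_\xi$ be given for all $\xi$, with all adjacent pairs matching. Then there is $f\in Y^I$ with $f_\xi=a_\xi$ for all $\xi$.*

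*Proof.* Suppose the family is nonzero, and let $\delta$ be its largest degree. Choose $\xi$ and a $\xi$-low $y$ with $\ell_\xi(y)=\delta$ and $v:=a_\xi(y)\ne0$. Let $w$ be the minimal element of $yW_K$, and let $\eta$ be **any** chamber for which $w$ is dominant.

If $\xi\ne\eta$, some simple root $\alpha$ of $\xi$ is negative on $\eta$. All elements of $yW_K$ are $\eta$-straight, so $d_\alpha\le0$ on this coset. By Lemma 5.2 we may replace $\xi$ by the adjacent chamber across $\alpha$, keeping $y$, $\delta$ and $v$. The new chamber is closer to $\eta$.

Repeating this step, we find that $y$ is $\eta$-low, $\ell_\eta(y)=\delta$ and $a_\eta(y)=v$. Hence $y=w$ and $\delta=\ell(w)\ge0$.

Now subtract the family $((T_w\otimes v)_\xi)_\xi$, which is matching by Lemma 5.1. By Lemma 4.1(3), this removes the component at $w$ for every such $\eta$. It changes no other component of degree at least $\delta$. So finitely many subtractions lower $\delta$. A nonzero matching family has $\delta\ge0$, so the process ends at zero. ∎

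*Proof of Theorem A(1).* For $\phi\in X$, let $\widetilde A\phi:G\to Y_U$ be the function $g\mapsto A(g\phi)$. Both $\widetilde A$ and $\mathcal R$ are $G$-equivariant for right translation. Moreover $A=\mathcal S(\varphi)$ if and only if $\widetilde A=\mathcal R\varphi$. So Lemma 4.2 gives injectivity.

Clearly (a) implies (b). Conjugating by $\mathcal N$ and applying Lemma 5.1 shows that (b) implies (c).

Assume (c), and let $\phi\in\mathcal G$. Proposition 5.3 gives $f\in Y^I$ such that $\widetilde A\phi$ and $\mathcal Rf$ agree on $\mathcal N$. They then agree on $G=U\mathcal NI$. Since $\mathcal G$ generates $X$, we get $\widetilde A(X)\subset\mathcal R(Y)$. Thus $\varphi=\mathcal R^{-1}\widetilde A$ satisfies $\mathcal S(\varphi)=A$. ∎

**Corollary 5.4.** *For any $P=MN\supset B$, the map $\operatorname{Hom}_G(X,Y)\to\operatorname{Hom}_M(X_N,Y_N)$ is injective. Its image consists of the maps whose induced $Z$-map satisfies the conditions of Theorem A(1).*

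*Proof.* It suffices to show that $\operatorname{Hom}_M(X_N,Y_N)\to\operatorname{Hom}_Z(X_U,Y_U)$ is injective. The module $Y_N$ is a direct sum of compact inductions from parahoric subgroups of $M$. By (B1), the inducing modules are conjugates of modules $V^{N'\cap K}$, with $N'$ a unipotent radical. These satisfy (B2), by the Bruhat decomposition of $\overline K$. Now apply Lemma 4.2 to $M$. ∎

## 6. The inverse: proof of Theorem A(2)

The use of the trace here is in the spirit of [Op]. Work first over $\mathbb Q$, and let $\operatorname{tr}$ be the coefficient of $T_1$. We have $\operatorname{tr}(T_{x^{-1}}T_y)=q_x\delta_{x,y}$. So the coefficient of $T_x$ in $h$ is $\operatorname{tr}((T_x^*)^{-1}h)$.

By (4.2), the map $h\mapsto[x]h$ is a bijection $\mathcal H\to\mathbb M_\xi$. Define $h_{x,y}$ by $[x]h_{x,y}=[y]$. Then $h_{zx,zy}=h_{x,y}$ for $z\in Z$, and $h_{1,x}=T_x^*$ for straight $x$. Consequently
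$$\rho_\xi(x,y)=\operatorname{tr}h_{x,y},$$
which proves that $\rho_\xi$ is independent of $z$. If $x$ is straight and $y$ is arbitrary, then $h_{x,y}=(T_x^*)^{-1}h_{1,y}$. Hence
$$\rho_\xi(x,y)=\text{the coefficient of }T_x\text{ in }h_{1,y}\qquad(x\text{ straight}).\tag{6.1}$$

We must prove (3.2) for $f=\varphi(\phi)\in Y^I$, where $A_\xi\phi=f_\xi$. By Lemma 4.1 and linearity, we may take $f=h\otimes v$ with $h\in\mathcal H$ defined over $\mathbb Z$. Write
$$[1]h=\sum_{y\text{ low}}[y]k_y,$$
with $k_y\in\mathcal H_K$ defined over $\mathbb Z$. Then $f_\xi(y)=k_yv$ and $h=\sum_yh_{1,y}k_y$.

Decompose $\mathcal H=\bigoplus_{w\in W^K}T_w\mathcal H_K$. For dominant $w$, all $wu$ with $u\in\widetilde W_K$ are straight. By (6.1), the $w$-component of $h$ is
$$T_w\sum_y\sum_{u\in\widetilde W_K}\rho_\xi(wu,y)\,T_uk_y.$$
This is an identity over $\mathbb Z$, so it holds over $R$. Applying it to $v$ gives (3.2). ∎

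## 7. Proof of Theorem B

From now on $R=C$, and lifts of simple reflections are admissible. Thus $q_s=0$ and $-c_s=e_{H_s}=\epsilon_{H_s}s$.

### The image

For $n\ge1$, formula (3.1) becomes
$$\Pi(y,v)=\big(((1-\epsilon_{H_n})y\otimes v)_\xi,\ 0\big).$$
The element $y'=r_{H_n}y$ is $\xi'$-low, with $d_\alpha(y')=n-1$. We check the two conditions in each type.

- *Type 0.* The element $y'$ is also $\xi$-low, and $\kappa(\epsilon_{H_n}y\otimes v)=\kappa(y\otimes v)$ by definition.
- *Type 1.* The $\xi$-low element is $y's$. It has type 1, and $d_\alpha(y's)=n-2\ge-1$. By (2.1), $y's\otimes v=y'\otimes v$, and $\epsilon_{H_{n-1}}$ fixes this vector. So the two values of $\kappa$ again agree.
- *Type 2.* By (4.3) and (2.1), $(y'\otimes v)_\xi=0$. So $\Pi(y,v)=(y\otimes v,0)$, and $\kappa(y\otimes v)=0$.

For $n=0$, the pair $\Pi(y,v)$ is $(y\otimes v,y\otimes v)$ in types 0 and 1, and $(y\otimes v,0)$ in type 2. In type 1, the second entry sits at $ys$, where $d_{-\alpha}=-1$. Thus every $\Pi$, and by symmetry every $\Pi'$, satisfies both conditions.

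Conversely, let $(a,a')$ satisfy both conditions. By subtracting pairs $\Pi$ with zero second entry, we can arrange that $a$ involves only types 0 and 1, with $d_\alpha\le0$. Do the same for $a'$.

The folding condition now says that $a=a'$ in $Y$. So $(a,a')$ is a combination of pairs $(y\otimes v,y\otimes v)$. Such a pair is $\Pi(y,v)$ if $d_\alpha(y)=0$, and is $\Pi'(ys,v)$ if $d_\alpha(y)=-1$. This proves (1).

### The inverse

Identify $\mathcal H$ with $C[\widetilde W]$ as a vector space, by $T_w\leftrightarrow w$. Write the part of $T_w^*$ lying over $x\in W$ as $\Gamma(x,w)w$. Then $\Gamma(x,w)\in C[\widetilde W]$ does not depend on the lift of $w$, and $\Gamma(w,w)=1$.

The next lemma is a variant of the expansion of $T^*_w$ in [AHV, §4.5]. We use the lifting property of the Bruhat order [BB, Proposition 2.2.7] freely.

**Lemma 7.1.** *If $x'\le w$, $x=r_Hx'$ and $\ell(x)=\ell(x')-1$, then $\Gamma(x,w)=\epsilon_H\Gamma(x',w)$.*

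*Proof.* Induct on $\ell(w)$, and write $w=w's>w'$. The product $T_xT_s^*$ is $0$ if $xs<x$, and is $T_{xs}+T_xe_{H_s}$ otherwise. Hence, for all $x$,
$$\Gamma(x,w)=\begin{cases}\Gamma(xs,w')&\text{if }xs<x,\\ \epsilon_{xH_s}\Gamma(x,w')&\text{if }xs>x.\end{cases}$$

Suppose first that $x's<x'$. If $xs<x$, apply induction to $xs<x's\le w'$. If $xs>x$, then $x=x's$ and $H=xH_s$, and the recursion gives the claim.

Suppose now that $x's>x'$, so that $x'\le w'$. Then $\Gamma(x,w)=\epsilon_{xH_s}\Gamma(x,w')$. This is the recursion if $xs>x$. If $xs<x$, it follows from induction applied to $xs<x\le w'$. Using induction once more,
$$\Gamma(x,w)=\epsilon_{xH_s}\epsilon_H\Gamma(x',w')=\epsilon_H\epsilon_{x'H_s}\Gamma(x',w')=\epsilon_H\Gamma(x',w).\qquad∎$$

**Lemma 7.2.** *For straight $x,y$, we have $x\preceq y$ if and only if $x\le y$. For arbitrary $x,y$, summing over the lifts $\tilde x$ of $x$,*
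$$\sum_{\tilde x}\rho_\xi(\tilde x,y)\,\tilde x=\begin{cases}\epsilon(x,y)\,y&\text{if }x\preceq y,\\0&\text{otherwise.}\end{cases}$$
*In particular $\epsilon(x,y)$ is independent of the chain.*

*Proof.* The order $\preceq$ and the displayed formula are compatible with left translation by $Z$. Given a chain from $x$ to $y$, translate it so that all its members are straight. Lemma 7.1 then gives the formula for this chain. The right side has augmentation $1$, so it is nonzero. For straight $x,y$ this forces $x\le y$.

It remains to show that $x\le y$ with $y$ straight implies $x\preceq y$. This also gives the second case of the formula, after translation.

Fix $s\in\Sigma$, and let $x^+$ be whichever of $x,xs$ has larger $\ell_\xi$. We claim that $x\mapsto x^+$ preserves $\preceq$. It is enough to check one step $x\prec x'$ of a chain.

- If both or neither of $x,x'$ are fixed by this map, then $x^+\prec x'^+$ is again a step.
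- If only $x$ is fixed, then $x^+\prec x'\prec x'^+$.
- If only $x'$ is fixed, translate so that $x,xs,x',x's$ are straight. The lifting property gives $x=x's$, so $x^+=x'^+$.

Now induct on $\ell(y)$. Choose $s$ with $ys<y$. Then $ys$ is straight and $(ys)^+=y$. One of $x,xs$ is $\le ys$, hence $\preceq ys$ by induction. Therefore $x\preceq x^+\preceq y$. ∎

The following fact about Coxeter groups is known (van den Hombergh; Oh–Richmond). We include a proof.

**Lemma 7.3.** *For $w\in W^K$ and $y\in W$, the set $E(w,y)=\{u\in W_K:wu\le y\}$ is empty or is an interval $[1,u_0]$.*

*Proof.* Induct on $\ell(y)$, the case of length zero being clear. Choose $s$ with $sy<y$. Then $x\le y$ if and only if $\min(x,sx)\le sy$.

If $sw\in W^K$, it follows that $E(w,y)=E(\min(w,sw),sy)$. Otherwise $sw=ws'$ with $s'\in\Sigma_K$, by Deodhar's lemma. Then $E(w,y)=E(w,sy)\cup s'E(w,sy)$. Finally, $[1,u]\cup s'[1,u]=[1,\max(u,s'u)]$. ∎

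*Proof of Theorem B(2).* Put $k=\sum_{u\in\widetilde W_K}\rho_\xi(wu,y)T_u$. It vanishes unless $w\preceq y$, so assume this. By Lemmas 7.2 and 7.3, applied after a translation, $\{u\in W_K:wu\preceq y\}$ is an interval $[1,u_0]$.

Write $w^{-1}\epsilon(wu_0,y)y=u_0t$ with $t\in C[Z_k]$. For $u\le u_0$, take a chain from $wu$ to $y$ that first runs inside $wW_K$ up to $wu_0$. By Lemmas 7.1 and 7.2, the part of $k$ over $u$ is $\Gamma(u,u_0)u_0t$. Hence $k=T_{u_0}^*t$.

By (2.1), $kv=0$ unless $u_0\in W_J$. This condition says exactly that $ws\not\preceq y$ for all $s\in\Sigma_K\setminus J$. When it holds, $T_uv=0$ for $1\ne u\le u_0$. So only the part over $u=1$ contributes, and that part is $w^{-1}\epsilon(w,y)y$. Substituting in (3.2) gives (3.3). ∎

## 8. Proof of Theorem C

**Part (1).** Put $X=\operatorname{ind}_{K_1}^GV_1$. Evaluation at $1\otimes v_1$ embeds $\operatorname{Hom}_G(X,Y)$ in the space of $f\in Y^I$ on which $\mathcal H_{K_1}$ acts as it does on $v_1$.

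This map is onto (compare [Ol] in the hyperspecial case). Indeed, given such an $f$, Lemma 4.1(2) shows that $[y]\otimes v_1\mapsto yf$ defines a $Z$-map $A:X_U\to Y_U$. It satisfies $\widetilde A(1\otimes v_1)=\mathcal Rf$. So $\mathcal R^{-1}\widetilde A$ is defined on $X$ and sends $1\otimes v_1$ to $f$.

It remains to find these eigenvectors. The elements $b_w=T_w^*\otimes v$, $w\in W^K$, form a basis of $Y^I$, by triangularity. For $s\in\Sigma_{K_1}$,
$$T_s^*b_w=\begin{cases}b_{sw}&\text{if }w<sw\in W^K,\\ e_{H_s}b_w&\text{if }sw<w,\\ b_w&\text{if }w^{-1}sw\in J,\\ 0&\text{if }w^{-1}sw\in\Sigma_K\setminus J.\end{cases}\tag{8.1}$$
So we may work in one double coset $W_{K_1}xW_K$, where $x$ is its longest element in $W^K$.

We use the standard description of parabolic double cosets [AB, §2.3], read from the top element. The elements of $W^K$ in this double coset are the $ux$, with $u\in W_{K_1}$ minimal in $uW_{\Sigma_x}$, and $\ell(ux)=\ell(x)-\ell(u)$.

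If $w\ne x$ is such an element, there is $s\in\Sigma_{K_1}$ with $w<sw\in W^K$. By (8.1), an eigenvector with zero coefficient at $b_{sw}$ has zero coefficient at $b_w$. So an eigenvector is determined by its coefficient at $b_x$. If that coefficient is nonzero, the action of $Z_k$ and (8.1) show that $x$ is relevant.

Conversely, let $x$ be relevant. Conjugates of admissible lifts are admissible. So by (F2), the admissible lifts of elements of $L$ satisfy the Coxeter relations modulo $\prod_{s\in L}Z_{H_s}$. They normalize this group, and $\psi_1$ is trivial on it. Hence the terms $b_{ux}$ of the proposed sum are well defined, and they have character $\psi_1$.

Let $s\in\Sigma_{K_1}$. For each $u$ in the sum, either $su$ is minimal in $suW_{\Sigma_x}$, or $su=us_0$ with $s_0\in\Sigma_x$.

- *Suppose $s\in L$.* After applying $T_s^*$, terms of the first kind cancel in pairs $\{u,su\}$. For a term of the second kind, $s_0\in L$, so $x^{-1}s_0x\notin J$ and $T_s^*b_{ux}=0$.
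- *Suppose $s\notin L$.* Then $su>u$. For a term of the first kind, $sux<ux$, so $T_s^*b_{ux}=\psi_1(e_{H_s})b_{ux}$. For a term of the second kind, $s_0=s$, and relevance applies. In both cases the eigenvalue is $1$ if $s\in J_1$ and $0$ otherwise.

So the sum is an eigenvector with the required character.

**Part (2).** In $R[G/I]_N$ put $\mathbf t_y=T_m^{M,*}[y']$, where $y=my'$ as in §3. We claim that
$$\mathbf t_yT_s^*=\begin{cases}\mathbf t_{ys}&\text{if }\ell_P(ys)>\ell_P(y),\\ e_{yH_s}\mathbf t_y&\text{otherwise.}\end{cases}$$
The actions of $M$ and $\mathcal H$ commute. If $y'H_s$ is a wall for a root of $N$, the proof of (4.1) applies to $[y']$ unchanged and gives the claim.

Otherwise $s'=y'sy'^{-1}$ lifts a simple affine reflection of $M$. The coset representatives defining $T_s$ and $T^M_{s'}$ are conjugate by $y'$, so $[y']T_s^*=T_{s'}^{M,*}[y']$. The claim then follows from the braid and quadratic relations for $M$.

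Iterating from $[1]T_\omega=\mathbf t_\omega$ and tensoring with $v$ proves (2). ∎

## 9. Recovering the theorem of Abe, Herzig and Vignéras

Let $K=K_1$ be special, let $\xi$ be the chamber of $B$, and choose $\mathfrak C$ so that $1$ is $\xi$-low. The notation of [AHV] then translates as follows.

- The low elements form $Z/Z^0$. The dominant ones are the $z^{-1}$ with $z\in Z^+$.
- We have $J=\Delta(V)$ and $J_1=\Delta(V_1)$.
- The element $T_z^{V,V_1}(1\otimes v_1)$ has exactly one dominant component, namely $z^{-1}\otimes v$. Also $\tau_z(1\otimes v_1)=z^{-1}\otimes v$.
- For $M'_\alpha=\langle U_{\pm\alpha}\rangle$, the element $a_\alpha\in Z\cap M'_\alpha$ translates in the direction $\alpha^\vee$ across two $\alpha$-walls.
- With $\Delta'=\{\alpha\in\Delta:\psi_1(Z^0\cap M'_\alpha)=1\}$, we have $\Delta'(V)=\Delta'\cap J$ and $\Delta'(V_1)=\Delta'\cap J_1$, provided $\operatorname{Hom}_G(X,Y)\ne0$.

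Let $\varphi\in\operatorname{Hom}_G(X,Y)$ and $f=\varphi(1\otimes v_1)$. On the $\psi_1$-eigenspace of $Y_\xi$, let $\tau_\alpha$ be left multiplication by $a_\alpha^{-1}$ for $\alpha\in\Delta'$, and put $\tau_\alpha=0$ for the other simple roots. These operators commute, and the eigenspace is free over $C[\tau_\alpha^{\pm1}:\alpha\in\Delta']$.

If $H$ and $H'$ are consecutive $\alpha$-walls, then $Z_HZ_{H'}$ is the image of $Z^0\cap M'_\alpha$ [AHV, §4.7]. So, with $H$ the lower wall,
$$\epsilon_H\epsilon_{H'}=\tau_\alpha\tag{9.1}$$
on this eigenspace.

**The inverse.** Each step of a chain moves the points of an alcove by positive multiples of a positive coroot. This is seen by translating the chain so that it is straight.

So for low $w\preceq y$, we have $y=w\prod_\alpha a_\alpha^{n_\alpha}$ in $W$, with all $n_\alpha\ge0$. Moreover $ws_\alpha\preceq y$ forces $n_\alpha>0$. The converses of both statements follow from the chains $w\prec ws_\alpha\prec wa_\alpha$, which exist by (5.2). Thus (3.3) and (9.1) give
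$$f\langle w\rangle=\Big(\prod_{\alpha\in\Delta'(V)}(1-\tau_\alpha)^{-1}f_\xi\Big)\langle w\rangle\qquad(w\text{ dominant}),\tag{9.2}$$
where the inverses are geometric series.

**The image.** Apply Theorem B(1) to each $\alpha\in\Delta$.

- If $\alpha\notin J$, then $f_\xi$ is supported in $d_\alpha\ge0$.
- If $\alpha\in J\cap J_1$, then $f_{\xi'}=s_\alpha f_\xi$. A component of $f_\xi$ with $d_\alpha=-1$ would give a component of $f_{\xi'}$ with $d_{-\alpha}=-2$. So $f_\xi$ is again supported in $d_\alpha\ge0$.
- If $\alpha\in J\setminus J_1$, then $(1\otimes v_1)_{\xi'}=0$ by (4.3), so $\kappa(f_\xi)=0$. By (9.1), $\kappa$ acts as $\tau_\alpha^{\lceil n/2\rceil}$ on components with $d_\alpha=n\ge-1$. If $\alpha\notin\Delta'$, it follows that $f_\xi$ is supported in $d_\alpha\ge1$. If $\alpha\in\Delta'$, it follows that $1-\tau_\alpha$ divides $f_\xi$.

Put $\Theta=\Delta'(V)\setminus\Delta'(V_1)$. By freeness, $f_\xi=\prod_{\alpha\in\Theta}(1-\tau_\alpha)\,g$ for some $g$. Multiplication by this product lowers the minimum of $d_\alpha$ on the support by $2$ if $\alpha\in\Theta$, and preserves it for the other simple roots. So $g$ is supported on dominant elements.

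By (9.2), the dominant components of $f$ are those of
$$\prod_{\alpha\in\Delta'(V)\cap\Delta'(V_1)}(1-\tau_\alpha)^{-1}g.$$
They determine $g$, as one sees from its top-degree terms. If $\varphi$ is the sum on the left of (1.1), then $g=z^{-1}\otimes v$ produces exactly the dominant components of $f$. This proves (1.1). Those sums are unitriangular in the basis $T_z^{V,V_1}$, so their transforms form a basis of the image.

## 10. The hypothesis on the source is needed

Let $p=3$, $G=\mathrm{GL}_3(F)$ and $K=\mathrm{GL}_3(\mathcal O_F)$. Embed the residue field $k$ in $C$, and consider the adjoint representations
$$V=\mathfrak{sl}_3(C)/C\ \subset\ V_1=\mathfrak{gl}_3(C)/C.$$
Here $V$ is irreducible. Let $\iota:Y\to X=\operatorname{ind}_K^GV_1$ be the inclusion.

For each of the two maximal standard parabolic subgroups, projection to the lower left block is $(N\cap K)$-invariant on $V_1$. It identifies the irreducible module $V_{N\cap K}$ with that block. So it gives an $M$-equivariant retraction $X_N\to Y_N$. Both retractions induce the same map $A:X_U\to Y_U$, given by the $(3,1)$ entry. Thus $A$ satisfies condition (b) of Theorem A.

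Suppose that $A=\mathcal S(\varphi)$. Injectivity of $\mathcal S$ gives $\varphi\iota=1$, so $V$ is a $K$-direct summand of $V_1$. A complement is spanned by a non-scalar matrix $x$ such that $gxg^{-1}-x$ is scalar for all $g\in\mathrm{SL}_3(k)$. The map $g\mapsto gxg^{-1}-x$ is then a homomorphism, and it is zero because $\mathrm{SL}_3(k)$ is perfect. So $x$ is scalar, a contradiction.

Hence (b) does not imply (a) for arbitrary $X$.

## References

- [AB] P. Abramenko, K. Brown, *Buildings: Theory and Applications*, Springer, 2008.
- [AHV] N. Abe, F. Herzig, M.-F. Vignéras, *Inverse Satake isomorphism and change of weight*, arXiv:1805.00244.
- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BJPS] H. Bhatia, Y. Jain, C. Perdue, B. Savoie, *Higher mod $p$ Satake transforms: explicit formulas and images for $\mathrm{GL}_2$*, arXiv:2610.13203.
- [BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local I, II*, Publ. Math. IHÉS 41 (1972) and 60 (1984).
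- [CE] M. Cabanes, M. Enguehard, *Representation Theory of Finite Reductive Groups*, Cambridge, 2004.
- [CX] R. Cass, Y. Xu, *Geometrization of the Satake transform for mod $p$ Hecke algebras*, arXiv:2211.16226.
- [He1] F. Herzig, *A Satake isomorphism in characteristic $p$*, Compos. Math. 147 (2011).
- [He2] F. Herzig, *The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$*, Invent. Math. 186 (2011).
- [Hei] V. Heiermann, *Une formule de Plancherel pour l'algèbre de Hecke d'un groupe réductif $p$-adique*, arXiv:math/0011075.
- [Hey] C. Heyer, *The left adjoint of derived parabolic induction*, Math. Z. 305 (2023).
- [HKP] T. Haines, R. Kottwitz, A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010).
- [HV] G. Henniart, M.-F. Vignéras, *A Satake isomorphism for representations modulo $p$ of reductive groups over local fields*, J. reine angew. Math. 701 (2015).
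- [Lu] G. Lusztig, *Hecke algebras and Jantzen's generic decomposition patterns*, Adv. Math. 37 (1980).
- [Ol] R. Ollivier, *An inverse Satake isomorphism in characteristic $p$*, Selecta Math. 21 (2015).
- [Op] E. Opdam, *A generating function for the trace of the Iwahori–Hecke algebra*, arXiv:math/0101006.
- [Sa] Y. Sakellaridis, *Inverse Satake transforms*, arXiv:1410.2312.
- [Vi] M.-F. Vignéras, *The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I*, Compos. Math. 152 (2016).
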